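\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathfrak{A}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ang}{angle}
\DeclareMathOperator{\ddiv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[Minimal models and rational nef parts]{Minimal models and rational nef parts for log canonical generalized pairs}
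\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a projective log canonical generalized pair whose canonical divisor is rational has a log minimal model or a log Mori fiber space, with no condition on its nef part. The same holds for convex combinations of such pairs. We deduce that every projective log canonical generalized pair becomes NQC after adding an ample divisor, and that generalized log Calabi--Yau structures can always be made rational. The proofs use OpenAI's local phase theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are complex, and all generalized pairs are projective.

\subsection*{Background}

In the definition of a generalized pair $(X,B,\Mm)$ by Birkar and Zhang \cite{BZ16} (see also \cite{BH14}), the nef part $\Mm$ is an arbitrary nef $\Rr$-divisor on a birational model of $X$. Most of the minimal model theory of these objects, however, assumes that $\Mm$ is NQC, that is, a non-negative combination of nef Cartier divisors \cite{HL22}. The NQC condition already fails for nef divisors on abelian surfaces.

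It is now known that this condition is not needed in order to \emph{run} the minimal model program. For arbitrary log canonical (lc) generalized pairs, the cone and contraction theorems are proved in \cite{CHLX23}, and flips are constructed in \cite{HuL26}. This leaves two basic questions.
\begin{enumerate}
\item Do minimal models exist when $\Mm$ is not NQC?
\item Do non-NQC nef parts give rise to more singularities, or to more varieties of Calabi--Yau type, than rational nef parts?
\end{enumerate}
For NQC generalized pairs, the existence of minimal models was reduced to the case of smooth varieties in \cite{LT22,TX24}. OpenAI \cite{OAI26} recently treated the smooth case and obtained minimal models when $B$ and $\Mm$ are both rational. The reduction uses the NQC condition.

\subsection*{Main results}

We answer the first question whenever the sum $K_X+B+\Mm_X$ is rational.

\begin{thm}\label{thm: rational}
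Let $(X,B,\Mm)$ be an lc generalized pair such that $K_X+B+\Mm_X$ is a $\Qq$-divisor. Then $(X,B,\Mm)$ has a log minimal model or a log Mori fiber space.
\end{thm}

Here $B$ may be irrational and $\Mm$ need not be NQC. We call a convex combination of such generalized pairs \emph{$K$-decomposable} (Definition~\ref{defn: kd}). This class contains all NQC lc generalized pairs, and all linearly decomposable (LD) generalized pairs in the sense of Hu and Liu \cite{HuL26}. Theorem~\ref{thm: rational} is a special case of the following.

\begin{thm}\label{thm: main}
Let $(X,B,\Mm)$ be a $K$-decomposable generalized pair and set $D:=K_X+B+\Mm_X$.
\begin{enumerate}
\item If $(X,B,\Mm)$ is $\Qq$-factorial dlt, then every $D$-MMP with scaling of an ample $\Rr$-divisor terminates.
\item If $D$ is pseudo-effective, then $(X,B,\Mm)$ has a log minimal model whose canonical divisor is NQC. Otherwise it has a log Mori fiber space.
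\end{enumerate}
\end{thm}

We use Theorem~\ref{thm: main} to settle the second question for all projective varieties. The next two statements have no rationality or decomposability hypothesis.

\begin{thm}\label{thm: nqc}
Let $(X,B,\Mm)$ be an lc generalized pair and $L$ an ample $\Rr$-divisor on $X$. Then there is an NQC b-divisor $\Nn$ such that
$$\Nn_X=\Mm_X+L\quad\text{and}\quad \Nn\geq \Mm+\overline{L},$$
and $(X,B,\Nn)$ is lc with the same lc places as $(X,B,\Mm)$.
\end{thm}

For $\Qq$-factorial $X$, the divisor $K_X+B+\Mm_X+L$ is even $\Rr$-linearly equivalent to the log canonical divisor of a usual lc pair \cite[Theorem~1.5]{HuL26}. The point of Theorem~\ref{thm: nqc} is that $\Mm_X$ need not be $\Rr$-Cartier.

\begin{cor}\label{cor: cy}
Let $(X,B,\Mm)$ be an lc generalized pair. Then there is an lc $\Qq$-generalized pair $(X,B',\Nn)$ with the same lc places, such that $B'=B$ if $B$ is a $\Qq$-divisor. If $-(K_X+B+\Mm_X)$ is nef, then we may also require that $K_X+B'+\Nn_X=0$.
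\end{cor}

\begin{rem}
Our results rely on the local phase theorem from the preprint \cite{OAI26}. We quote it as Theorem~\ref{thm: phase} and do not reprove it. We make no claim about minimal models of generalized pairs that are not $K$-decomposable, about nef parts that are only nef over a base, or about MMPs without scaling.
\end{rem}

\subsection*{State of the art}

Table~\ref{tab} lists the closest results on the existence of minimal models.

\begin{table}[!htbp]
\caption{Minimal models for $(X,B,\Mm)$, where $D=K_X+B+\Mm_X$}\label{tab}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Singularities & Nef part & Further hypothesis & Reference\\
\hline
klt & arbitrary & $D$ or $B+\Mm_X$ big & \cite{BCHM10,BZ16}\\
\hline
lc & arbitrary & has an $\Rr$-complement & \cite[Theorem 1.3]{HuL26}\\
\hline
lc & NQC & the smooth case & \cite{LT22,TX24}\\
\hline
lc & rational & $B$ rational & \cite{OAI26}\\
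\hline
lc & arbitrary & $K$-decomposable & Theorem~\ref{thm: main}\\
\hline
\end{tabular}
\end{table}

\subsection*{Sketch of the proof}

Write $D=\sum a_kD^k$, where the $D^k$ are the rational canonical divisors of lc generalized pairs and the $a_k$ are linearly independent over $\Qq$. Consider an infinite MMP with scaling. We show by induction on dimension that the flips eventually avoid every lc center $V$. For $V=X$ this is absurd.

The main step is to bound the Cartier indices of all the $D^k$ along $V$, away from the smaller lc centers. We adapt the argument of \cite[Section~3]{OAI26}, which Hacon and Wang \cite{HW26} extended to klt K\"ahler pairs with rational boundary. In that argument, multiplier ideals show that the changes of discrepancy at valuations of bounded log discrepancy have only countably many limits. If the indices were unbounded, the phase theorem would produce uncountably many. Three further points are needed here.

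\smallskip
\noindent\emph{(a) Irrational coefficients.} The flips need not be $D^k$-negative, so multiplier ideals control only the combination $\sum a_ke^k$ of the changes $e^k$ attached to the $D^k$. Effectivity of the boundaries and nefness of the nef parts bound each $e^k$ from above, and convexity then bounds it from below. For divisors on $V$, this two-sided bound appears in \cite[Lemma~6.1]{HuL26}. Unbounded indices make the vector $(e^k)$ fill a circle in a real torus. By linear independence, $\sum a_ke^k$ is not constant in the direction of that circle.

\smallskip
\noindent\emph{(b) Lc centers.} We apply the phase theorem to the preimage of $V$ in a local abelian cover of $X$. This replaces special termination: we need neither a difficulty function nor an MMP on $V$.

\smallskip
\noindent\emph{(c) Conclusion.} We test each flip with a valuation chosen on the side where $(X,\lfloor B\rfloor)$ has the larger discrepancies. Once the indices are bounded, the gain in discrepancy at this valuation lies in a finite set. It is also positive and tends to zero.

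\smallskip
For Theorem~\ref{thm: nqc}, we add a small exceptional divisor to $\Mm+\overline L$ on a resolution. The result is proportional to the canonical divisor of a $K$-decomposable generalized pair, and its minimal model gives $\Nn$.

\subsection*{Structure of the paper}
Section~\ref{sec: prelim} fixes notation and states the phase theorem. Section~\ref{sec: kd} treats $K$-decomposable generalized pairs, and Section~\ref{sec: mult} contains the multiplier ideal estimates. Theorems~\ref{thm: rational} and~\ref{thm: main} are proved in Section~\ref{sec: term}. Theorem~\ref{thm: nqc} and Corollary~\ref{cor: cy} are proved in Section~\ref{sec: nqc}.

\section{Preliminaries}\label{sec: prelim}

Our terminology is that of \cite{KM98,Kol13,BZ16}. Canonical divisors on birational models are always defined by one fixed rational top form.

\subsection{B-divisors and valuations}

For an $\Rr$-Cartier $\Rr$-divisor $D$ on a normal projective variety, $\overline D$ is the b-divisor given by its pullbacks. Such b-divisors are called \emph{$\Rr$-Cartier}, and \emph{nef} if $D$ is nef. The trace of a b-divisor $\Mm$ on a model $X$ is written $\Mm_X$. If $\Mm$ is nef and $\Mm_X$ is $\Rr$-Cartier, then $\Mm\leq\overline{\Mm_X}$ by the negativity lemma. A divisor $D$, and the b-divisor $\overline D$, are \emph{NQC} if $D$ is a non-negative combination of nef Cartier divisors.

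A \emph{divisorial valuation} is a valuation $u=c\ord_E$, where $E$ is a prime divisor on some model and $c>0$. It is \emph{integral} if $c\in\Zz$. For a b-divisor $\bE$, the number $u(\bE)$ is $c$ times the coefficient of $E$ in $\bE$. Log discrepancies, such as $A_X(u)$ and $A_{X,\Delta}(u)$, are likewise homogeneous in $u$.

\subsection{Generalized pairs}

A \emph{generalized pair} $\Aa=(X,B,\Mm)$ consists of a normal projective variety $X$, an $\Rr$-divisor $B\geq 0$, and a nef b-divisor $\Mm$, such that the \emph{canonical divisor} $K_\Aa:=K_X+B+\Mm_X$ is $\Rr$-Cartier. It is a \emph{$\Qq$-generalized pair} if $B$ and $\Mm$ are rational.

For a resolution $p\colon W\to X$, write $K_W+B_W+\Mm_W=p^*K_\Aa$. The log discrepancy of a prime divisor on $W$ is one minus its coefficient in $B_W$. We say that $\Aa$ is \emph{lc} if all log discrepancies are non-negative. Divisors of log discrepancy zero are \emph{lc places}, and their images on $X$ are \emph{lc centers}. We also count $X$ as an lc center.

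An lc generalized pair is \emph{dlt} if, near the generic point of each lc center, $(X,B)$ is log smooth and $\Mm$ descends to $X$. If in addition $X$ is $\Qq$-factorial, then $(X,\lfloor B\rfloor)$ is a dlt pair with the same lc centers. Every lc generalized pair has a \emph{$\Qq$-factorial dlt modification}, which is crepant and extracts only lc places \cite[Proposition~3.10]{HL22}.

Log minimal models and log Mori fiber spaces are understood in the sense of Birkar and Shokurov; see \cite[Section~4]{HuL26}. We only use that the output of a terminating MMP on a $\Qq$-factorial dlt modification of $\Aa$ is a log minimal model of $\Aa$ if $K_\Aa$ is pseudo-effective, and a log Mori fiber space of $\Aa$ otherwise.

\subsection{Flips and scaling}

\begin{lem}\label{lem: flip}
Let $X\to Z\leftarrow X^+$ be a $D$-flip between $\Qq$-factorial projective varieties. Let $T\subset Z$ be the closed set over which one of the two morphisms is not an isomorphism, and set $\bG:=\overline D-\overline{D^+}$.
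\begin{enumerate}
\item We have $\bG\geq 0$. On any common resolution $W$, the support of $\bG_W$ is the preimage of $T$.
\item If $P\equiv_Z cD$ for some $c\in\Rr$, then $\overline P-\overline{P^+}=c\bG$.
\end{enumerate}
\end{lem}
\begin{proof}
The divisor $-\bG_W$ is nef over $Z$ and is supported over $T$. It is positive on some curve in each fiber over $T$. So (1) follows from both parts of the negativity lemma \cite[Lemma~3.39]{KM98}. In (2), the trace on $W$ of the difference of the two sides is exceptional and numerically trivial over $X^+$, hence zero.
\end{proof}

\begin{lem}[{cf.\ \cite[Lemma~4.4]{BZ16}}]\label{lem: scaling}
Let $\Aa$ be a $\Qq$-factorial dlt generalized pair and $H$ an ample $\Rr$-divisor with $K_\Aa+H$ nef. Then we may run a $K_\Aa$-MMP with scaling of $H$, and its models are $\Qq$-factorial dlt. If such an MMP does not terminate, then its scaling numbers tend to $0$.
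\end{lem}
\begin{proof}
The variety $X$ is klt. So for every $t>0$ we have $K_\Aa+tH\sim_\Rr K_X+\Delta_t$ for a klt pair $(X,\Delta_t)$ with $\Delta_t$ big \cite[Lemma~3.4]{HL22}. The steps with scaling number greater than $t$ are steps of a $(K_X+\Delta_t)$-MMP with scaling. They exist and are finite in number by \cite[Corollary~1.4.2]{BCHM10}. Each step is an isomorphism over the generic points of the lc centers of its output, so it preserves the dlt condition.
\end{proof}

\subsection{The local phase theorem}

For $\zeta=e^{2\pi\sqrt{-1}\theta}$ we write $\ang(\zeta):=\theta\in\Rr/\Zz$.

\begin{thm}[{\cite[Theorem~3.1]{OAI26}; see also \cite[Theorem~4.1]{HW26}}]\label{thm: phase}
Let $(V_n,o_n)$ be a sequence of algebraic Gorenstein klt germs of a fixed dimension $d\geq1$, with $o_n$ closed. Suppose that a finite cyclic group acts on an affine representative of each germ, fixes $o_n$, and admits a semi-invariant generator of the canonical sheaf near $o_n$. Let $g_n$ be an element of this group.

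Then, after passing to a subsequence, there are a constant $C$, a positive integer $\ell$, and divisorial valuations $w_n$ centered at $o_n$, such that $A_{V_n}(w_n)\leq C$ and
$$w_n(h)\equiv \ell\ang(\chi(g_n))\pmod{\Zz}$$
for every non-zero semi-invariant rational function $h$ on $V_n$ with character $\chi$.
\end{thm}

The references assume $d\geq 2$. If $d=1$, let $\theta_n\in(0,1]$ be the angle by which $g_n$ acts on a semi-invariant uniformizer. Then $w_n=\theta_n\ord_{o_n}$ and $C=\ell=1$ have the required properties.

\section{$K$-decomposable generalized pairs}\label{sec: kd}

\begin{defn}\label{defn: kd}
A generalized pair $\Aa=(X,B,\Mm)$ is \emph{$K$-decomposable} if there are positive real numbers $a_1,\dots,a_m$ with sum $1$ and lc generalized pairs $\Aa^k=(X,B^k,\Mm^k)$, such that
$$B=\sum a_kB^k,\qquad \Mm=\sum a_k\Mm^k,$$
and each $K_{\Aa^k}$ is a $\Qq$-divisor. We call $\Aa=\sum a_k\Aa^k$ a \emph{decomposition}. It is \emph{independent} if the $a_k$ are linearly independent over $\Qq$.
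\end{defn}

Such an $\Aa$ is lc, and each $K_{\Aa^k}$ is $\Qq$-Cartier. Requiring $\Mm^k=\Mm$ for all $k$ gives the LD generalized pairs \cite[Lemma~3.2]{HuL26}. NQC lc generalized pairs are $K$-decomposable by \cite[Proposition~3.20]{HL22}. The three lemmas below extend \cite[Lemmas~3.2, 3.4, 3.9, 3.11]{HuL26}, with essentially the same proofs.

Given a decomposition, let $a:=(a_1,\dots,a_m)$. For $b$ in the standard simplex $\Pi\subset\Rr^m$, set $\Aa(b):=\sum b_k\Aa^k$.

\begin{lem}\label{lem: indep}
For every neighborhood $U$ of $a$ in $\Pi$, there is an independent decomposition $\Aa=\sum a'_l\Aa(b_l)$ with $b_l\in U\cap\Qq^m$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the smallest rational affine subspace containing $a$. Choose a rational affine basis $(b_l)$ of $\Lambda$ in $U$ such that $a=\sum a'_lb_l$ with $a'_l>0$ and $\sum a'_l=1$. Suppose that $\sum c_la'_l=0$ with $c_l\in\Qq$. The rational affine function on $\Lambda$ with values $c_l$ at the $b_l$ vanishes at $a$. By minimality of $\Lambda$, it is zero.
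\end{proof}

\begin{lem}\label{lem: preserve}
Let $\Aa$ be $K$-decomposable. Then every $\Qq$-factorial dlt modification of $\Aa$ is $K$-decomposable. If $X$ is $\Qq$-factorial, then so is the result of finitely many steps of a $K_\Aa$-MMP.
\end{lem}
\begin{proof}
An lc place of $\Aa$ is an lc place of each $\Aa^k$. Hence the crepant pullbacks of the $\Aa^k$ have effective boundaries, and they give a decomposition. Finitely many steps of a $K_\Aa$-MMP are also steps of a $K_{\Aa(b)}$-MMP for all $b$ near $a$, so they keep $\Aa(b)$ lc. Now apply Lemma~\ref{lem: indep}.
\end{proof}

\begin{lem}\label{lem: nef}
If $\Aa$ is $K$-decomposable and $K_\Aa$ is nef, then $K_\Aa$ is NQC.
\end{lem}
\begin{proof}
Take an independent decomposition. Let $n:=\dim X$, and choose $r$ such that all $rK_{\Aa^k}$ are Cartier. Among the numbers $\sum a_kx_k$ with $x_k\in\frac1r\Zz$ and $x_k\geq-2n$, there is a smallest positive one, say $\delta$. Choose $\tau\in(0,1)$ with $(1-\tau)\delta>2n\tau$. By Lemma~\ref{lem: indep}, it is enough to show that $K_{\Aa(b)}$ is nef for every $b\in(1-\tau)a+\tau\Pi$.

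Otherwise $K_{\Aa(b)}$, and hence some $K_{\Aa^k}$, is negative on an extremal ray. By the cone theorem \cite[Theorem~2.2.1]{CHLX23}, this ray contains a curve, and a curve $C$ of minimal degree in it satisfies $K_{\Aa^k}\cdot C\geq-2n$ for all $k$. These intersection numbers are not all zero, so $K_\Aa\cdot C\neq0$ by independence. Thus $K_\Aa\cdot C\geq\delta$. This gives $K_{\Aa(b)}\cdot C\geq(1-\tau)\delta-2n\tau>0$, a contradiction.
\end{proof}

\section{Increasing sequences of b-divisors}\label{sec: mult}

The following proposition is extracted from \cite[Section~3]{OAI26} and \cite[Sections~2 and~3]{HW26}. We need it for sequences that do not come from an MMP on the given variety, so we include the proof.

\begin{prop}\label{prop: limit}
Let $Y$ be a smooth projective variety of dimension $d$ and $H$ a Cartier divisor on $Y$. Let $0\leq\bF_0\leq\bF_1\leq\cdots$ be $\Rr$-Cartier b-divisors such that each $\overline H-\bF_i$ is nef. Then $\sigma(u):=\lim_iu(\bF_i)$ is finite for every divisorial valuation $u$, and the following hold.
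\begin{enumerate}
\item For every $\delta>0$ there is $i_0$ such that $\sigma(u)-u(\bF_i)\leq\delta A_Y(u)$ for all $i\geq i_0$ and all $u$.
\item There is a countable set $\mathcal E\subset\Rr$ with the following property. If $u_n$ are integral divisorial valuations, $A_Y(u_n)$ is bounded, and $\sigma(u_n)$ converges, then $\lim\sigma(u_n)\in\mathcal E$.
\end{enumerate}
\end{prop}
\begin{proof}
\noindent\textbf{Step 1.} We show that the multiplier ideals stabilize. Fix a positive integer $s$. Let $\mu\colon Y'\to Y$ be a projective log resolution on which $\bF_i$ descends to a divisor $F$, and set
$$J_{s,i}:=\mu_*\Oo_{Y'}(K_{Y'/Y}-\lfloor sF\rfloor).$$
This non-zero ideal is independent of $\mu$, and it decreases as $i$ grows.

Let $P$ be very ample on $Y$. For $j\geq1$, the divisor $\mu^*(sH+jP)-sF$ is nef and big. By absolute and relative Kawamata--Viehweg vanishing, $J_{s,i}\otimes\Oo_Y(K_Y+sH+jP)$ has no higher cohomology. By Castelnuovo--Mumford regularity, it is globally generated for $j=d+1$. Its spaces of sections form a descending chain in a fixed finite-dimensional vector space. Hence $J_{s,i}$ equals a fixed ideal $J_s$ for all $i\geq i(s)$.

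\medskip
\noindent\textbf{Step 2.} We claim that for all $i\geq i(s)$ and all $u$,
\begin{equation}\label{eq: squeeze}
u(J_s)\leq s\,u(\bF_i)\leq u(J_s)+A_Y(u).
\end{equation}
The second inequality follows from the definition of $J_{s,i}$, using a resolution on which $u$ appears as a divisor.

For the first, note that $-F$ is $\mu$-nef, and that there is an effective $\mu$-anti-ample divisor on $Y'$. So there are $\Qq$-divisors $F'\geq F$, arbitrarily close to $F$, with $-F'$ $\mu$-ample. For sufficiently divisible $r$, we have $\Oo_{Y'}(-rF')=\mathfrak a\cdot\Oo_{Y'}$ for an ideal $\mathfrak a\subset\Oo_Y$. Subadditivity of multiplier ideals \cite{DEL00} gives
$$\mathfrak a^s\subset\mathcal J(\mathfrak a^s)\subset\mathcal J(\mathfrak a^{s/r})^r\subset J_{s}^{\,r}.$$
Hence $u(J_s)\leq s\,u(\overline{F'})$, and we let $F'$ tend to $F$. This proves \eqref{eq: squeeze}, and with it the finiteness of $\sigma$ and (1).

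\medskip
\noindent\textbf{Step 3.} We prove (2). Choose a tower $Y\leftarrow Y_1\leftarrow Y_2\leftarrow\cdots$ in which $Y_t$ is a log resolution of $J_1\cdots J_t$. Let $\mathcal Q_t$ be the countable set of prime divisors on $Y_t$ along which some $J_s$ vanishes. Let $\mathcal E$ be the group generated by the numbers $\sigma(\ord_Q)$, for $Q\in\bigcup_t\mathcal Q_t$.

Suppose that $A_Y(u_n)\leq C$. For fixed $t$ and $Q\in\mathcal Q_t$, the integers $u_n(\overline Q)$ are bounded, because $(Y_t,\epsilon Q)$ is lc for some $\epsilon>0$. The integers $u_n(\overline{K_{Y_t/Y}})$ lie in $[0,C]$. After passing to a diagonal subsequence, all these sequences are eventually constant, with values $c_{t,Q}$ and $b_t$ respectively. The $b_t$ are non-decreasing and bounded, so they are constant from some index $M$ on.

Fix $t\geq M$. For $n\gg0$ we have $u_n(\overline{K_{Y_t/Y_M}})=0$, so $Y_t\to Y_M$ is an isomorphism over the generic point of the center of $u_n$. At that point of $Y_M$, the ideals $J_1,\dots,J_t$ are principal, and their product has simple normal crossing support. Since $t$ is arbitrary, at most $d$ of the numbers $c_{M,Q}$ are non-zero, and for each $s$ we have
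$$u_n(J_s)=\sum_{Q\in\mathcal Q_M}c_{M,Q}\ord_Q(J_s)\qquad\text{for }n\gg0.$$
Divide by $s$, apply \eqref{eq: squeeze} to both sides, and let first $n$ and then $s$ tend to infinity. We obtain $\lim\sigma(u_n)=\sum c_{M,Q}\,\sigma(\ord_Q)\in\mathcal E$.
\end{proof}

\section{Termination of the minimal model program with scaling}\label{sec: term}

This section proves Theorems~\ref{thm: rational} and~\ref{thm: main}. The main work is the inductive step, Proposition~\ref{prop: avoid}. We use the following notation until the end of its proof.

\begin{nota}\label{nota: setup}
Let $\Aa_0$ be a $\Qq$-factorial dlt generalized pair with an independent decomposition $\Aa_0=\sum_{k=1}^ma_k\Aa_0^k$. Let
$$\Aa_0\dashrightarrow\Aa_1\dashrightarrow\cdots,\qquad\Aa_i=(X_i,B_i,\Mm),$$
be an infinite sequence of flips with scaling of an $\Rr$-divisor $H_0$, whose scaling numbers $t_0\geq t_1\geq\cdots>0$ tend to $0$.

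Let $H_i$ and $\Aa_i^k=(X_i,B_i^k,\Mm^k)$ be the transforms of $H_0$ and $\Aa_0^k$. For $i>0$, the $\Aa_i^k$ need not be lc. Set
$$D_i:=K_{\Aa_i},\quad D_i^k:=K_{\Aa_i^k},\quad S_i:=\lfloor B_i\rfloor,\quad \bG_i:=\overline{D_i}-\overline{D_{i+1}}.$$
Let $f_i\colon X_i\to Z_i$ be the flipping contraction, and let $T_i\subset Z_i$ be as in Lemma~\ref{lem: flip}. Fix a positive integer $I$ such that all $ID_0^k$ are Cartier. Then all $ID_i^k$ are integral Weil divisors.

We assume:
\begin{enumerate}
\item[(A)] For every $i$, no lc center of $\Aa_i$ is mapped into $T_i$.
\end{enumerate}
The flips then identify neighborhoods of the generic points of the lc centers. Fix an lc center $V_0$ of $\Aa_0$ of positive dimension, possibly $X_0$. Let $V_i$ be its transform on $X_i$, with generic point $\eta$ and function field $\Cc(V)$. Let $\Sigma_i$ be the union of the lc centers properly contained in $V_i$. We also assume:
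\begin{enumerate}
\item[(B)] $f_i(\Sigma_i)\cap T_i=\emptyset$ for every $i$.
\end{enumerate}
A divisorial valuation of $\Cc(V)$ is \emph{interior} if its center on $V_i$ is not contained in $\Sigma_i$. By (B), the flips identify neighborhoods of the $\Sigma_i$, so this condition does not depend on $i$.
\end{nota}

\subsection{Discrepancies on an lc center}

The components of $S_0$ through $\eta$ give a regular system of parameters of $\Oo_{X_0,\eta}$. Order them, and let $\nu$ be the resulting flag valuation of $\Cc(X_0)$. Its residue field is $\Cc(V)$. Hence its center $V_W$ on any resolution $W\to X_0$ is birational to $V_0$.

Let $\bE$ be an $\Rr$-Cartier b-divisor that vanishes over a neighborhood of $\eta$. We set $\bE|_V:=\overline{\bE_W|_{V_W}}$, where $W$ is any resolution to which $\bE$ descends. For a divisorial valuation $u$ of $\Cc(V)$, we abbreviate $u(\bE|_V)$ to $u(\bE)$. This is linear in $\bE$, and non-negative if $\bE\geq0$.

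Define
$$\bR_i^k:=\overline{B_i^k-S_i+\Mm^k_{X_i}}-\Mm^k,$$
so that
\begin{equation}\label{eq: R}
\overline{D_i^k}=\overline{K_{X_i}+S_i}+\Mm^k+\bR_i^k.
\end{equation}
Since the $\Aa_0^k$ are lc, we have $B_0^k\geq S_0$, hence $B_i^k\geq S_i$. Therefore $\bR_i^k\geq0$. The sum $\sum a_k\bR_i^k$ vanishes over a neighborhood of $\eta$ because $\Aa_i$ is dlt. So each $\bR_i^k$ does too.

The variety $V_i$ is normal, and adjunction for the dlt pair $(X_i,S_i)$ gives $K_{V_i}+\Delta_i=(K_{X_i}+S_i)|_{V_i}$ \cite[4.16--4.19]{Kol13}. For a divisorial valuation $u$ of $\Cc(V)$, set
\begin{gather*}
A_i^+(u):=A_{V_i,\Delta_i}(u),\qquad A_i^k(u):=A_i^+(u)-u(\bR_i^k),\qquad A_i(u):=\sum a_kA_i^k(u),\\
e_i^k(u):=u\bigl(\overline{D_0^k}-\overline{D_i^k}\bigr),\qquad e_i(u):=(e_i^1(u),\dots,e_i^m(u))\in\Rr^m.
\end{gather*}
By construction,
\begin{equation}\label{eq: basic}
A_i^k(u)\leq A_i^+(u)\qquad\text{and}\qquad \sum_ka_ke_i^k(u)=\sum_{j<i}u(\bG_j)\geq0.
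\end{equation}

\begin{lem}\label{lem: adj}
\begin{enumerate}
\item For all $i,j,k$ and $u$, we have
$$A_j^+(u)-A_i^+(u)=u\bigl(\overline{K_{X_i}+S_i}-\overline{K_{X_j}+S_j}\bigr),\qquad e_i^k(u)=A_i^k(u)-A_0^k(u).$$
\item We have $A_0^k(u)\geq0$ for all $k$ and $u$.
\item There are a projective resolution $Y\to V_0$ and $\epsilon>0$ such that $A_0(u)\geq\epsilon A_Y(u)$ for every interior $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W$ be a log resolution of $(X_i,S_i)$, and let $K_W+S_W$ be the pullback of $K_{X_i}+S_i$. Apply divisorial adjunction successively along the strict transforms of the members of the flag defining $\nu$. This shows that $V_W$ is a stratum of the part of $S_W$ with coefficient one. It also shows that the crepant pullback of $\Delta_i$ to $V_W$ is the restriction of the part of $S_W$ not containing $V_W$. Comparing these descriptions for $i$ and $j$ on a common log resolution gives the first formula in (1). The second follows from \eqref{eq: R}.

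Now let $W$ be a log resolution of $(X_0,B_0)$ to which all $\Mm^k$ descend, and set $Y:=V_W$. The crepant boundary of $\Aa_0^k$ on $W$ is $S_W+(\bR_0^k)_W$. It has simple normal crossing support and coefficients at most $1$. Let $\Theta^k$ be the restriction to $Y$ of its part not containing $Y$. Then $A_0^k=A_{Y,\Theta^k}$, which gives (2).

We have $A_0=A_{Y,\Theta}$ for $\Theta:=\sum a_k\Theta^k$. A component of $\Theta$ with coefficient $1$ maps onto an lc center of $\Aa_0$ properly contained in $V_0$. So it does not contain the center of an interior valuation. Thus (3) holds for any $\epsilon\in(0,1]$ such that the other coefficients of $\Theta$ are at most $1-\epsilon$.
\end{proof}

We fix $Y$ and $\epsilon$ as in Lemma~\ref{lem: adj}.

\begin{lem}\label{lem: bound}
If $u$ is interior and $A_i^+(u)\leq C$, then $A_Y(u)\leq C/\epsilon$ and $|e_i^k(u)|\leq 2C/a_k$ for all $k$.
\end{lem}
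\begin{proof}
By \eqref{eq: basic} and Lemma~\ref{lem: adj}, we have $A_i^k(u)\leq C$ for all $k$, and
$$0\leq\epsilon A_Y(u)\leq A_0(u)\leq A_i(u)\leq C.$$
Since $\sum a_kA_i^k(u)\geq0$, it follows that $-C/a_k\leq A_i^k(u)\leq C$. Since the $A_0^k(u)$ are non-negative, we also have $0\leq A_0^k(u)\leq C/a_k$. Now subtract.
\end{proof}

\begin{lem}\label{lem: conv}
The sum $\sigma(u):=\sum_{j\geq0}u(\bG_j)$ is finite. For every $\delta>0$ there is $i_0$ such that
$$\sum_{j\geq i}u(\bG_j)\leq\delta A_Y(u)\qquad\text{for all }i\geq i_0\text{ and all }u.$$
Moreover, $\sigma$ has the property in Proposition~\ref{prop: limit}(2) for some countable set $\mathcal E$.
\end{lem}
\begin{proof}
Since $D_j+t_jH_j\equiv_{Z_j}0$, Lemma~\ref{lem: flip}(2) gives $\overline{H_j}-\overline{H_{j+1}}=-\bG_j/t_j$. Hence
$$\bF_i:=\overline{D_0+t_iH_0}-\overline{D_i+t_iH_i}=\sum_{j<i}\Bigl(1-\frac{t_i}{t_j}\Bigr)\bG_j.$$
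These b-divisors are effective and increase with $i$. We have $u(\bF_i)\leq\sum_{j<i}u(\bG_j)$, and $u(\bF_i)\to\sigma(u)$ because $t_i\to0$.

Choose a Cartier divisor $H$ on $Y$ such that $H-(D_0+tH_0)|_Y$ is ample for all $t\in[0,t_0]$. Since $D_i+t_iH_i$ is nef, so is $\overline H-\bF_i|_V$. Apply Proposition~\ref{prop: limit} to the $\bF_i|_V$.
\end{proof}

\subsection{Boundedness of Cartier indices}

\begin{lem}\label{lem: cover}
To each $i$ and each closed point $x\in V_i\setminus\Sigma_i$ we can attach a finite subgroup $\Gamma_{i,x}\subset(\Rr/\Zz)^m$ with the following properties.
\begin{enumerate}
\item The divisors $|\Gamma_{i,x}|\,ID_i^k$ are Cartier at $x$.
\item Let $x_n\in V_{i_n}\setminus\Sigma_{i_n}$ be closed points and let $\gamma_n\in\Gamma_{i_n,x_n}$. After passing to a subsequence, there are a constant $C$, a positive integer $\ell$, and integral divisorial valuations $u_n$ of $\Cc(V)$ centered at $x_n$, such that
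$$A_{i_n}^+(u_n)\leq C\qquad\text{and}\qquad Ie_{i_n}(u_n)\equiv\ell\gamma_n\pmod{\Zz^m}.$$
\end{enumerate}
\end{lem}
\begin{proof}
\noindent\textbf{Step 1.} We construct a cover and prove (1). Set $P_0:=K_{X_i}+S_i$, and $P_k:=ID_i^k$ for $1\leq k\leq m$. On an affine neighborhood $U$ of $x$ in $X_i$, write $rP_k=\ddiv(\varphi_k)$ for some positive integer $r$. Let $\pi\colon U'\to U$ be the normalization of $U$ in the field obtained by adjoining roots $h_k=\varphi_k^{1/r}$ for $0\leq k\leq m$.

The morphism $\pi$ is \'etale in codimension one and Galois, with abelian group $G$. Each $h_k$ is semi-invariant, with character $\chi_k$ say, and $\ddiv(h_k)=\pi^*P_k$. Choose a point $o$ over $x$, with stabilizer $G_o$. Define $\Gamma_{i,x}$ to be the image of
$$G_o\to(\Rr/\Zz)^m,\qquad g\mapsto\bigl(-\ang\chi_k(g)\bigr)_{1\leq k\leq m}.$$

Let $q:=|\Gamma_{i,x}|$ and $1\leq k\leq m$. The character $\chi_k^q$ is trivial on $G_o$. So there is a nowhere vanishing function on the orbit $G\cdot o$ with this character. It lifts to a regular semi-invariant $\psi$ on $U'$. Then $h_k^q/\psi$ is $G$-invariant, and its divisor is $qP_k$ near $x$. This proves (1).

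\medskip
\noindent\textbf{Step 2.} We describe the preimage of $V_i$. Write $K_{U'}+S'=\pi^*(K_{X_i}+S_i)$. The pair $(U',S')$ is lc, and its lc centers are the components of the preimages of those of $(U,S_i)$ \cite[2.41--2.43]{Kol13}. By purity of the branch locus, $\pi$ is \'etale over the smooth locus of $U$. Hence $(U',S')$ is dlt.

An intersection of lc centers is a union of lc centers, and $x\notin\Sigma_i$. So exactly one component $V'$ of $\pi^{-1}(V_i)$ passes through $o$, and no lc center properly contained in $V'$ does. In particular, $G_o$ acts on $V'$. This action is faithful, since $\pi$ is \'etale over $\eta$.

The variety $V'$ is normal, and the pair defined by $K_{V'}+\Delta'=(K_{U'}+S')|_{V'}$ is klt near $o$. Since $K_{U'}+S'$ is Cartier, the effective divisor $\Delta'$ is integral. Thus $\Delta'=0$ near $o$, and $(V',o)$ is a Gorenstein klt germ. A semi-invariant generator of its canonical sheaf is obtained by lifting a generator of the fiber at $o$ to an eigenvector.

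Residues commute with pullback by $\pi$ over $\eta$, so $K_{V'}+\Delta'=\pi^*(K_{V_i}+\Delta_i)$. Let $w$ be a divisorial valuation on $V'$ centered at $o$, and let $u$ be its restriction to $\Cc(V)$. Then $u$ is divisorial and centered at $x$, and the ramification formula gives
\begin{equation}\label{eq: crepant}
A_i^+(u)=A_{V'}(w).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We prove (2). With $w$ and $u$ as above, let $\rho_k$ be a local equation of $ID_0^k$ at the generic point of the center of $u$ in $X_0$. Since $X_0$ and $X_i$ agree near $\eta$, the function $\rho_k^r/\varphi_k$ is a unit at $\eta$. On a common resolution, it is a local equation of $rI(\overline{D_0^k}-\overline{D_i^k})$ at the center of $u$. Therefore $\rho_k/h_k$ restricts to a non-zero rational function on $V'$, and
\begin{equation}\label{eq: phase}
Ie_i^k(u)=w\bigl((\rho_k/h_k)|_{V'}\bigr).
\end{equation}
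This function is semi-invariant under $G_o$, with character $\chi_k^{-1}$.

Carry out this construction for each $x_n$, and lift $\gamma_n$ to an element $g_n$ of the stabilizer. Apply Theorem~\ref{thm: phase} to the germs $(V'_n,o_n)$ and the groups generated by the $g_n$. Let $u_n$ be the restriction of $w_n$ to $\Cc(V)$. It is integral, because elements of $\Cc(V)$ have trivial character. The remaining assertions follow from \eqref{eq: crepant} and \eqref{eq: phase}.
\end{proof}

\begin{prop}\label{prop: index}
There is a positive integer $R$ such that, for all $i$ and $k$, the divisor $RD_i^k$ is Cartier at every point of $V_i\setminus\Sigma_i$.
\end{prop}
\begin{proof}
Suppose not. By Lemma~\ref{lem: cover}(1), there are closed points $x_n\in V_{i_n}\setminus\Sigma_{i_n}$, with $i_n\to\infty$, such that the orders of the groups $\Gamma_n:=\Gamma_{i_n,x_n}$ tend to infinity. Passing to a subsequence, we may assume that the $\Gamma_n$ converge in the Hausdorff metric. The limit $\Gamma$ is a closed subgroup of $(\Rr/\Zz)^m$.

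By the pigeonhole principle, the $\Gamma_n$ contain non-zero elements tending to $0$. Taking multiples of them, we see that $\Gamma$ has points at every sufficiently small distance from $0$. Hence $\Gamma$ contains a subtorus of positive dimension. Choose a non-zero $\xi\in\Zz^m$ such that the image of $\Rr\xi$ lies in $\Gamma$. Since the decomposition is independent,
$$\beta:=\sum a_k\xi_k\neq0.$$

Let $\theta\in\Rr$ be arbitrary, and choose $\gamma_n\in\Gamma_n$ converging to the class of $\theta\xi$. Let $u_n$, $C$, and $\ell$ be given by Lemma~\ref{lem: cover}(2), along a subsequence depending on $\theta$. The $u_n$ are interior. By Lemma~\ref{lem: bound}, both $A_Y(u_n)$ and $e_{i_n}(u_n)$ are bounded. Along a further subsequence, $e_{i_n}(u_n)$ converges to a vector $e$, and
$$Ie\in\ell\theta\xi+\Zz^m.$$

By \eqref{eq: basic} and Lemma~\ref{lem: conv}, the difference $\sigma(u_n)-\sum a_ke_{i_n}^k(u_n)$ tends to $0$. Therefore $\sum a_ke^k=\lim\sigma(u_n)\in\mathcal E$, and
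$$\theta\in\bigcup_{\ell\geq1}\frac{1}{\ell\beta}\Bigl(I\mathcal E+\sum_k\Zz a_k\Bigr).$$
The set on the right is countable and does not depend on $\theta$. This is a contradiction.
\end{proof}

\subsection{Termination near an lc center}

\begin{prop}\label{prop: avoid}
In the situation of Notation~\ref{nota: setup}, we have $f_i(V_i)\cap T_i=\emptyset$ for all $i\gg0$.
\end{prop}
\begin{proof}
Suppose that for infinitely many $i$ there is a closed point $z_i\in f_i(V_i)\cap T_i$. From now on $i$ runs through these indices.

Since $\rho(X_i/Z_i)=1$, we have $K_{X_i}+S_i\equiv_{Z_i}c_iD_i$ for some $c_i\in\Rr$. By Lemmas~\ref{lem: flip}(2) and~\ref{lem: adj}(1),
$$A_{i+1}^+(u)-A_i^+(u)=c_i\,u(\bG_i)$$
for every $u$. Set $i^*:=i+1$ if $c_i\geq0$, and $i^*:=i$ otherwise. Then $A_{i^*}^+=\max\{A_i^+,A_{i+1}^+\}$.

The varieties $V_i$ and $V_{i+1}$ have the same image in $Z_i$, and so do $\Sigma_i$ and $\Sigma_{i+1}$. Choose a closed point $x_i\in V_{i^*}$ over $z_i$. By (B), it does not lie in $\Sigma_{i^*}$. Apply Lemma~\ref{lem: cover}(2) to the points $x_i$ and the zero elements of their groups. Along a subsequence, we obtain a constant $C$ and integral interior valuations $u_i$, centered at $x_i$, with
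$$A_i^+(u_i)\leq C\qquad\text{and}\qquad A_{i+1}^+(u_i)\leq C.$$

By Lemma~\ref{lem: bound}, the vectors $e_i(u_i)$ and $e_{i+1}(u_i)$ are bounded. By Proposition~\ref{prop: index}, each $RD_j^k$ is Cartier at the generic point of the center of $u_i$ in $X_j$. Since $u_i$ is integral, both vectors lie in $\frac1R\Zz^m$. Therefore
$$u_i(\bG_i)=\sum_ka_k\bigl(e_{i+1}^k(u_i)-e_i^k(u_i)\bigr)$$
takes only finitely many values.

These values are positive. Indeed, on a common resolution the center of $u_i$ lies over $z_i\in T_i$, so it is contained in the support of $\bG_i$ by Lemma~\ref{lem: flip}(1). On the other hand, $A_Y(u_i)\leq C/\epsilon$ by Lemma~\ref{lem: bound}, so $u_i(\bG_i)\to0$ by Lemma~\ref{lem: conv}. This is a contradiction.
\end{proof}

\subsection{Existence of minimal models}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
(1) Suppose that the MMP is infinite. By Lemma~\ref{lem: scaling}, its scaling numbers tend to $0$. By Lemmas~\ref{lem: indep} and~\ref{lem: preserve}, we may discard finitely many steps at any time and choose an independent decomposition of the new initial generalized pair. In particular, we may assume that all steps are flips.

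By Lemma~\ref{lem: flip}(1), the lc centers of $\Aa_{i+1}$ are the transforms of those lc centers of $\Aa_i$ that are not mapped into $T_i$. There are finitely many lc centers, so we may assume (A).

We claim that every lc center $V_0$ satisfies $f_i(V_i)\cap T_i=\emptyset$ for $i\gg0$. We argue by induction on $\dim V_0$. If $V_0$ is a point, this is (A). Otherwise, the induction hypothesis gives (B) after discarding finitely many steps, and Proposition~\ref{prop: avoid} applies.

For $V_0=X_0$, the claim says that $T_i=\emptyset$ for $i\gg0$. This is impossible for a flip.

(2) A $\Qq$-factorial dlt modification of $(X,B,\Mm)$ is $K$-decomposable by Lemma~\ref{lem: preserve}. Run an MMP on it with scaling of an ample divisor. By (1), it ends with a log minimal model if $D$ is pseudo-effective, and with a log Mori fiber space otherwise. In the first case, the canonical divisor of the output is NQC by Lemmas~\ref{lem: preserve} and~\ref{lem: nef}.
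\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rational}]
This is Theorem~\ref{thm: main}(2) for a decomposition with one term.
\end{proof}

\section{Replacing the nef part}\label{sec: nqc}

We now prove Theorem~\ref{thm: nqc} and Corollary~\ref{cor: cy}. Both rest on the following proposition.

\begin{prop}\label{prop: replace}
Let $(X,B,\Mm)$ be an lc generalized pair such that $D:=K_X+B+\Mm_X$ is a $\Qq$-divisor. Let $L$ be a nef $\Qq$-Cartier $\Qq$-divisor such that $rL-D$ is nef for some positive integer $r$. Then there is an NQC b-divisor $\Nn\geq\Mm+\overline L$ with $\Nn_X=\Mm_X+L$, such that $(X,B,\Nn)$ is lc with the same lc places as $(X,B,\Mm)$.
\end{prop}
\begin{proof}
\noindent\textbf{Step 1.} We construct a $K$-decomposable generalized pair. Let $f\colon W\to X$ be a log resolution to which $\Mm$ descends, and write $K_W+B_W+\Mm_W=f^*D$. For each $f$-exceptional prime divisor whose coefficient $b$ in $B_W$ is less than $1$, replace $b$ by a number in the open interval $(\max\{0,b\},1)$. Call the resulting boundary $\Delta$. Then $G:=\Delta-B_W$ is effective and $f$-exceptional, and it shares no component with $\lfloor\Delta\rfloor$.

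The b-divisor $\Mm':=(r+1)\Mm+\overline{rL-D}$ is nef and descends to $W$. So $(W,\Delta,\Mm')$ is $\Qq$-factorial dlt. Its canonical divisor is
\begin{align*}
D'&=G+r(\Mm_W+f^*L)\\
&=\Delta-(r+1)B_W+r(f^*D+f^*L-K_W).
\end{align*}
The first expression shows that $D'$ is pseudo-effective. The second shows that a prime divisor with irrational coefficient in $D'$ has coefficient in $(0,1)$ in $\Delta$.

Perturbing these coefficients of $\Delta$ slightly in both directions, we write $\Delta$ as a convex combination of boundaries $\Delta^k$ with the same support, such that each $K_W+\Delta^k+\Mm'_W$ is a $\Qq$-divisor. The generalized pairs $(W,\Delta^k,\Mm')$ are lc. Hence $(W,\Delta,\Mm')$ is $K$-decomposable (cf.\ \cite[Lemma~3.5]{HuL26}).

\medskip
\noindent\textbf{Step 2.} We define $\Nn$. By Theorem~\ref{thm: main}(1) and Lemmas~\ref{lem: preserve} and~\ref{lem: nef}, there is a $D'$-MMP $\phi\colon W\dashrightarrow W'$ such that $D'':=\phi_*D'$ is NQC. Set $\Nn:=\frac1r\overline{D''}$. We claim that
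\begin{equation}\label{eq: sandwich}
\Mm+\overline L\leq\Nn\leq\Mm+\overline L+\tfrac1r\overline G.
\end{equation}
The second inequality says that $\overline{D''}\leq\overline{D'}$, which holds for any $D'$-MMP. For the first, take the trace of $\Mm+\overline L-\Nn$ on a common resolution of $W$ and $W'$. It is nef over $W'$, and its pushforward to $W'$ is $-\frac1r\phi_*G\leq0$. By the negativity lemma, it is non-positive.

\medskip
\noindent\textbf{Step 3.} We check the singularities. Since $G$ is $f$-exceptional, \eqref{eq: sandwich} gives $\Nn_X=\Mm_X+L$. So $K_X+B+\Nn_X=D+L$ is $\Qq$-Cartier.

The log discrepancy of a divisor $E$ for $(X,B,\Nn)$ exceeds that for $(X,B,\Mm)$ by $\ord_E(\Nn-\Mm-\overline L)$. By \eqref{eq: sandwich}, this number lies between $0$ and $\frac1r\ord_E(\overline G)$. If $E$ is an lc place of $(X,B,\Mm)$, then its center on $W$ is a stratum of $\lfloor\Delta\rfloor$. Such a stratum is not contained in $\Supp G$, so $\ord_E(\overline G)=0$. Hence $(X,B,\Nn)$ is lc with the same lc places.
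\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: nqc}]
We split $L$ as in \cite[Lemma~3.13]{HuL26}. Write $D:=K_X+B+\Mm_X=\sum r_jP_j$ with $P_j$ Cartier. Choose an ample $\Qq$-divisor $L_2$ such that $L-2L_2$ is ample. For rational numbers $r'_j$ close to $r_j$, the divisors
$$L_1:=L_2+\sum(r'_j-r_j)P_j\qquad\text{and}\qquad L_3:=L-L_1-L_2$$
are ample, and $D+L_1$ is a $\Qq$-divisor.

Apply Proposition~\ref{prop: replace} to $(X,B,\Mm+\overline{L_1})$ and $L_2$, and let $\Nn'$ be the resulting b-divisor. An ample $\Rr$-divisor is NQC, and adding a b-divisor that descends to $X$ does not change discrepancies. So $\Nn:=\Nn'+\overline{L_3}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: cy}]
Set $D:=K_X+B+\Mm_X$. We first find an NQC b-divisor $\Nn'$ such that $(X,B,\Nn')$ is lc with the same lc places, and $D':=K_X+B+\Nn'_X$ is a $\Qq$-divisor. If $-D$ is nef, apply Proposition~\ref{prop: replace} to $(X,B,\Mm-\overline D)$ and $L=0$; this gives $D'=0$. Otherwise, apply Theorem~\ref{thm: nqc} with an ample $L$ such that $D+L$ is a $\Qq$-divisor.

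Write $\Nn'=\sum\mu_j\Nn_j$, where $\mu_j>0$ and each $\Nn_j$ is given by a nef Cartier divisor on a log resolution $f\colon W\to X$ of $(X,B)$. For a real vector $y$, set
$$B_W(y):=f^*D'-K_W-\sum y_j(\Nn_j)_W.$$
Its coefficients are rational affine functions of $y$, and $B_W(\mu)$ is the crepant boundary of $(X,B,\Nn')$.

Let $y$ be a rational point close to $\mu$ in the smallest rational affine subspace containing $\mu$. The rational coefficients of $B_W(\mu)$, including those equal to $0$ or $1$, are unchanged in $B_W(y)$. The others change only slightly. Then $B':=f_*B_W(y)$ and $\Nn:=\sum y_j\Nn_j$ define an lc $\Qq$-generalized pair with the same lc places and with canonical divisor $D'$. If $B$ is rational, then $B'=B$.
\end{proof}

\begin{rem}
The ample divisor in Theorem~\ref{thm: nqc} cannot be omitted. Let $X$ be the square of an elliptic curve. Its nef and pseudo-effective cones coincide and are round. Let $M$ span an irrational extremal ray. The trace on $X$ of a nef Cartier divisor on a higher model has a rational pseudo-effective class. Hence $M$ is not the trace of any NQC b-divisor.
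\end{rem}

\end{document}
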